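\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\m}{\mathcal}

\begin{document}

\title{The Information Distillation Function for All Alphabet Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parskip 3pt

\begin{abstract}
Suppose that $X$ takes $K$ values and that $I(X;Y)=\beta$. We determine, up to absolute constants and for all $K$, $M$ and $\beta$, how much information about $X$ the best $M$-level quantizer of $Y$ retains in the worst case. For $\beta\le1/2$ we also show that the worst-case fraction lost is of order $\min\{1,(\ln(1/\beta)/M)^{2/(K-1)}\}$. Thus $\m{O}(\ln(1/\beta))$ levels retain any fixed fraction of the information for every fixed $K$, which disproves a conjecture of Bhatt, Nazer, Ordentlich and Polyanskiy. Finally, we find the exact asymptotics as $\beta\to0$. For binary $X$ the worst-case fraction retained is asymptotic to $2t\tanh(1/(2t))$, where $t=(M-1)/\ln(1/\beta)$.
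\end{abstract}

\section{Introduction}

Consider a pair $(X,Y)$ in which $X$ has a finite alphabet $\m{X}$ and $Y$ is arbitrary. Write $I(X;[Y]_M)$ for the supremum of $I(X;f(Y))$ over functions $f$ with at most $M$ values. Bhatt, Nazer, Ordentlich and Polyanskiy~\cite{bnop} introduced the information distillation function
\[
\ID_M(K,\beta)\triangleq\inf\{I(X;[Y]_M)\ :\ |\m{X}|=K,\ I(X;Y)\ge\beta\}.
\]
We measure information in nats, assume that $K,M\ge2$ and $0<\beta\le\ln K$, and put
\[
d\triangleq K-1,\qquad L\triangleq\max\{1,\ln(1/\beta)\}.
\]

The main theorem of~\cite{bnop} says that $\ID_M(2,\beta)$ is within constant factors of $\beta\min\{1,(M-1)/L\}$. For $K>2$, the bounds in~\cite{bnop} use on the order of $L^k$ levels to retain a fraction just below $k/d$, whereas the converse there only shows that order $L$ levels are needed. Conjecture~1 of~\cite{bnop} asserts that the larger order is correct for fractions near one: for each $K>2$ there should be $\eta<1$ and $c>0$ such that $\ID_M(K,\beta)<\eta\beta$ whenever $\beta$ is small and $M<cL^{K-1}$.

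The binary result has since been developed in the context of hypothesis testing. Pensia, Jog and Loh~\cite{pjl} proved analogues for a class of $f$-divergences between two distributions. Kazemi, Pensia and Jog~\cite{kpj} showed that, for a given binary prior, $\ln(1/\beta)$ may be replaced by $\ln(H(X)/\beta)$. These bounds are tight up to constants.

For larger alphabets, the sharp results known to us concern the additive loss. Its worst case is of order $M^{-2/d}$ for fixed $K$, by the work of Tal~\cite{tal} and of Kartowsky and Tal~\cite{kt}. Its dependence on $K$ can be bounded using divergence coverings of the simplex, which were studied by Tang~\cite{tang} and by Adler, Tang and Polyanskiy~\cite{atp}, and recently improved by Compton et al.~\cite{clmqz}. A bound of order $M^{-2/d}$ says nothing about the fraction retained until $M$ is of order $\beta^{-d/2}$.

\subsection{Main Results}

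The first theorem extends the binary characterization of~\cite{bnop} to the entire range of parameters. We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$, and $A\asymp B$ if both $A\lesssim B$ and $B\lesssim A$. In particular, these constants do not depend on $K$. With the convention $0/0=0$, define
\begin{equation}\label{eq:psi}
\Psi_K(\beta,\mu)\triangleq\min_{0\le t\le\beta}\left\{\mu(e^t-1)+\frac{\beta-t}{\ln K-t}\,\ln K\right\}.
\end{equation}

\begin{theorem}\label{thm:main}
For all $K,M\ge2$ and $0<\beta\le\ln K$,
\[
\ID_M(K,\beta)\asymp\Psi_K(\beta,\mu_M),\qquad\text{where }\ \mu_M\triangleq\frac1K\ln\left(1+\frac{M-1}{L}\right).
\]
In particular, if $\beta\le1$, then
\[
\ID_M(K,\beta)\asymp\beta\min\left\{1,\ \frac1K\ln\left(1+\frac{M-1}{L}\right)\right\}.
\]
\end{theorem}

The proof is in Section~\ref{sec:main}. For small $\beta$, the information retained grows linearly in $M$ up to $M\approx L$, and logarithmically from there until it is of order $\beta$. A characterization up to constants does not tell us how fast the fraction approaches one. That is the subject of the second theorem, proved in Section~\ref{sec:loss}.

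\begin{theorem}\label{thm:loss}
For all $K,M\ge2$ and $0<\beta\le1/2$,
\begin{equation}\label{eq:loss}
\beta-\ID_M(K,\beta)\asymp\beta\min\left\{1,\left(\frac LM\right)^{2/(K-1)}\right\}.
\end{equation}
Moreover, for all $0<\beta\le\ln K$ and $0<\eta<1$,
\begin{equation}\label{eq:levels}
M\ge\left(\frac{1800}{\sqrt{1-\eta}}\right)^{K-1}L\quad\Longrightarrow\quad\ID_M(K,\beta)\ge\eta\beta.
\end{equation}
\end{theorem}

The threshold in~\eqref{eq:levels} is linear in $L$, so \emph{Conjecture~1 of~\cite{bnop} is false for every $K\ge3$}.

When $\beta\to0$ the unspecified constants can be removed. For $v\in\RR^d\setminus\{0\}$ and $\m{C}\subset\RR^d$, let
\[
g(v,\m{C})\triangleq\sup_{w\in\m{C}\cup\{0\}}\left(1-\frac{\|v-w\|^2}{\|v\|^2}\right).
\]
With $\Theta$ uniform on the unit sphere of $\RR^d$, define
\begin{equation}\label{eq:F}
F_d(t)\triangleq\sup_{\ell>0}\ \sup_{|\m{C}|\le t\ell}\ \frac1\ell\int_0^\ell\EE\,g(e^{u/2}\Theta,\m{C})\,du,\qquad t>0.
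\end{equation}

\begin{theorem}\label{thm:exact}
Fix $K\ge2$. As $\beta\to0$, uniformly in $M\ge2$,
\[
\ID_M(K,\beta)=(1+o(1))\,\beta\,F_{K-1}\left(\frac{M-1}{\ln(1/\beta)}\right).
\]
Furthermore, $F_1(t)=2t\tanh\frac1{2t}$, and $F_d(t)\sim2t/d$ as $t\to0$. In particular, if $M=o(\ln(1/\beta))$, then
\[
\ID_M(K,\beta)\sim\frac{2(M-1)}{K-1}\cdot\frac{\beta}{\ln(1/\beta)}.
\]
\end{theorem}

The proof is in Section~\ref{sec:exact}. For example, with binary $X$ and $M\sim\ln(1/\beta)$, the worst-case fraction tends to $2\tanh(1/2)\approx0.924$. Theorem~1 of~\cite{bnop} places it between about $0.003$ and $1$.

We have not tried to optimize the absolute constants, and we have no closed form for $F_d$ when $d\ge2$. We also do not determine the order of the loss for all $\beta>1/2$. Some restriction is needed in~\eqref{eq:loss}, since the loss vanishes when $\beta=\ln K$ and $M\ge K$.

Several ingredients come from earlier work. Grouping posteriors into geometrically spaced shells is the idea behind the binary lower bound of~\cite{bnop}. We apply it once to the whole posterior vector, in the manner of shape--gain quantization~\cite{gn}, whereas~\cite{bnop} applies it separately to each of $d$ binary components and so pays a factor $L$ for each. The inverse-cubic density in Sections~\ref{sec:upper} and~\ref{sec:exactupper} also comes from~\cite{bnop}. Other sources are named where they are used.

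\underline{Notation:} The prior is $P=(p_x)$, and $Q=(q_x)$ is the random posterior, $q_x=\Pr(X=x\mid Y)$. Letters of zero probability are allowed. Square roots of vectors are taken coordinatewise, $\|\cdot\|$ is the Euclidean norm, and $z_+=\max\{z,0\}$.

\section{Properties of $I(X;[Y]_M)$}

We use two facts from~\cite[Corollaries 1 and 2]{bnop}. The first is
\begin{equation}\label{eq:subselect}
I(X;[Y]_M)\ge\frac{M-1}{M'}\,I(X;[Y]_{M'})\qquad\text{for }M<M'.
\end{equation}
The second is that $\ID_M(K,\beta)$ is unchanged if the infimum is restricted to $I(X;Y)=\beta$. We assume this equality in all lower bounds on $\ID_M$.

For $q,r\ge0$ let $\Delta(q,r)=q\ln(q/r)-q+r$, with $\Delta(0,r)=r$ and $\Delta(q,0)=\infty$ for $q>0$. For nonnegative vectors let $D(Q\|R)=\sum_x\Delta(q_x,r_x)$. This is the usual divergence when both are probability vectors. We have
\begin{equation}\label{eq:sqrt}
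\Delta(q,r)\ge(\sqrt q-\sqrt r)^2,\qquad\text{and}\qquad\Delta(q,r)\le\min\{r,\,2(\sqrt r-\sqrt q)^2\}\ \text{ if }q\le r.
\end{equation}
To check this, scale to $r=1$ and put $z=\sqrt q$. Then $\Delta(z^2,1)-(1-z)^2=2z\Delta(z,1)\ge0$. The function $2(1-z)^2-\Delta(z^2,1)$ vanishes at $z=1$ and has derivative $-4\Delta(z,1)\le0$. The bound by $r$ is immediate. Comparing second derivatives also gives
\begin{equation}\label{eq:sym}
\Delta(1+z,1)+\Delta(1-z,1)\ge z^2,\qquad|z|\le1.
\end{equation}

A \emph{center} is any nonnegative vector $R=(r_x)$, not necessarily normalized. Its \emph{gain} at $Q$ is
\[
D(Q\|P)-D(Q\|R)=\sum_xG_x(q_x,r_x),\qquad G_x(q,r)\triangleq q\ln\frac r{p_x}-r+p_x.
\]
Note that $G_x(q,p_x)=0$. The next statement is the standard centroid property of Bregman divergences~\cite{bmdg}.

\begin{proposition}[Centers]\label{prop:centers}
If a center $R$ is chosen as a function of $Y$ from a set of at most $M$ centers, then $I(X;[Y]_M)$ is at least its expected gain, $I(X;Y)-\EE D(Q\|R)$.
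\end{proposition}

\begin{proof}
Let $T$ be the index of the center and $\bar Q=\EE[Q\mid T]$. Expanding the logarithm gives
\[
\EE D(Q\|R)=\EE D(Q\|\bar Q)+\EE D(\bar Q\|R)\ge\EE D(Q\|\bar Q)=I(X;Y)-I(X;T).
\]
\end{proof}

\begin{proposition}[Revealing the input]\label{prop:reveal}
Let $X$ be uniform on $K$ letters, and let $E$ be a Bernoulli$(\theta)$ variable independent of $(X,Y)$. Put $Y'=(0,Y)$ if $E=0$ and $Y'=(1,X)$ if $E=1$. Then
\[
I(X;Y')=(1-\theta)I(X;Y)+\theta\ln K,\qquad I(X;[Y']_M)\le(1-\theta)I(X;[Y]_M)+\theta\ln K.
\]
\end{proposition}

\begin{proof}
By independence, $I(X;Y')=I(X;Y'\mid E)$ and $I(X;f(Y'))\le I(X;f(Y')\mid E)$.
\end{proof}

The next two lemmas construct centers by rounding square roots upward. Companding the coordinates of a probability vector is studied in~\cite{atp}, and Hellinger covers are converted into divergence covers of the simplex in~\cite{clmqz}. We need a local statement of this kind, and give a direct proof.

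\begin{lemma}[Upward rounding]\label{lem:round}
Fix $p_1,\dots,p_k\ge0$, $a>0$ and $0<\epsilon\le1$, and let $\delta=\sqrt{\epsilon a/k}$. For $q_x\ge0$ put
\begin{equation}\label{eq:round}
n_x=\left\lceil\frac{\sqrt{q_x}-\sqrt{p_x}}{\delta}\right\rceil,\qquad\hat q_x=(\sqrt{p_x}+n_x\delta)^2.
\end{equation}
Then $\hat q_x\ge q_x$, and $\Delta(q_x,r)\le2\delta^2$ for all $r\in[q_x,\hat q_x]$. On the set where $\sum_x(\sqrt{q_x}-\sqrt{p_x})^2\le a$, the vector $(n_x)$ takes at most $(17/\sqrt\epsilon)^k$ values.
\end{lemma}

\begin{proof}
The first claims follow from $0\le\sqrt{\hat q_x}-\sqrt{q_x}\le\delta$ and~\eqref{eq:sqrt}. By Cauchy--Schwarz, $\sum_x|n_x|\le\sqrt{ka}/\delta+k\le2k/\sqrt\epsilon$. The number of such integer vectors is at most
\[
2^k\binom{\lfloor2k/\sqrt\epsilon\rfloor+k}{k}\le\left(\frac{6e}{\sqrt\epsilon}\right)^k\le\left(\frac{17}{\sqrt\epsilon}\right)^k.
\]
\end{proof}

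\begin{lemma}[Covering a Hellinger ball]\label{lem:ball}
Let $P$ be a distribution on $K$ letters, $a>0$ and $0<\epsilon\le1$. There is a set of at most $(102/\sqrt\epsilon)^d$ centers such that each distribution $Q$ with $\|\sqrt Q-\sqrt P\|^2\le a$ has $D(Q\|R)\le4\epsilon a$ for some $R$ in the set.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:round} to all $K$ coordinates with $\delta^2=\epsilon a/d$. The divergence is at most $2K\delta^2\le4\epsilon a$.

To count the centers, first specify a letter $x^*$ at which $Q$ is largest. By Lemma~\ref{lem:round}, the other $d$ indices take at most $(17/\sqrt\epsilon)^d$ values. If $Q$ and $Q'$ share $x^*$ and these indices, then
\[
|q_{x^*}-q'_{x^*}|\le\delta\sum_{x\ne x^*}\left(\sqrt{q_x}+\sqrt{q'_x}\right)\le2\delta\sqrt K.
\]
Since $q_{x^*},q'_{x^*}\ge1/K$, their square roots differ by at most $K\delta$. This leaves at most $K+1$ values for $n_{x^*}$. Finally, $K(K+1)\le6^d$.
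\end{proof}

\section{Bounds for Arbitrary $K$, $M$ and $\beta$}\label{sec:main}

We first record three properties of $\Psi_K$:
\begin{align}
\beta\min\{1,\mu\}\le\Psi_K(\beta,\mu)&\le\min\{\beta,\mu(e^\beta-1)\},\label{eq:psi1}\\
\Psi_K(\beta,1/K)&=(e^\beta-1)/K,\label{eq:psi2}\\
\Psi_K(\beta,\mu)\le\Psi_K(\beta,\lambda\mu)&\le\lambda\Psi_K(\beta,\mu)\quad\text{for }\lambda\ge1.\label{eq:psi3}
\end{align}
The upper bounds in~\eqref{eq:psi1} and~\eqref{eq:psi2} come from taking $t=0$ or $t=\beta$. For the lower bounds, the expression in~\eqref{eq:psi} is at least $\mu(e^t-1)+\beta-t$. This is at least $\beta\min\{1,\mu\}$, and it is nonincreasing on $[0,\beta]$ when $\mu=1/K$. Property~\eqref{eq:psi3} is clear.

\subsection{Lower Bound on Quantized Mutual Information}

\begin{proposition}\label{prop:lower}
Let $|\m{X}|=K$ and $I(X;Y)=\beta$. If $m\ge4$ is an integer and $M\ge Le^{10m}$, then $I(X;[Y]_M)\gtrsim\Psi_K(\beta,m/K)$.
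\end{proposition}

We keep these hypotheses throughout the subsection, and write $W=I(X;[Y]_M)$ and $\mu=m/K$. Using independent randomness, split each letter $x$ into $\lceil Kp_x\rceil$ equally likely letters. This does not change the mutual information with any function of $Y$. We may therefore assume that there are $N\le2K$ letters, each with $0<p_x\le1/K$.

Small and large posterior probabilities are treated separately. Define
\[
\tau=\frac{e^4}{K},\qquad\tilde q_x=\min\{q_x,\tau\},\qquad b_x=\EE G_x(q_x,\tilde q_x),\qquad Z=\ln(Kq_X).
\]
Since $\Delta(q,\tau)\le q\ln(q/\tau)$ for $q\ge\tau$,
\begin{equation}\label{eq:split}
\beta=\sum_xb_x+\sum_x\EE\Delta(q_x,\tilde q_x)\le\sum_xb_x+\EE(Z-4)_+.
\end{equation}

\begin{lemma}[Small posterior probabilities]\label{lem:small}
If $\sum_xb_x\ge\beta/2$, then $W\ge\frac\beta8\min\{1,\mu\}$.
\end{lemma}

\begin{proof}
Let $\m{S}$ consist of the $k=\min\{m,N\}$ letters with the largest $b_x$. Put
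\[
B=\sum_{x\in\m{S}}b_x\ge\frac{k\beta}{2N},\qquad h=\sum_{x\in\m{S}}\left(\sqrt{\tilde q_x}-\sqrt{p_x}\right)^2.
\]
Because $\tau\ge p_x$, we have $G_x(q_x,\tilde q_x)\ge\Delta(\tilde q_x,p_x)$. Hence $\EE h\le B$ by~\eqref{eq:sqrt}. Let $a$ be the smallest of $B,2B,4B,\dots$ that is at least $h$. Then $\EE a\le B+2\EE h\le3B$. Also $h/B\le k\tau/B\le4e^4/\beta$, so $a$ takes at most $12L$ values.

Apply Lemma~\ref{lem:round} to $(\tilde q_x)_{x\in\m{S}}$ with this $a$ and $\epsilon=1/12$, and call the result $(\hat q_x)$. Set $r_x=\min\{\hat q_x,\tau\}$ on $\m{S}$ and $r_x=p_x$ elsewhere. The number of centers is at most $12L\cdot59^k\le M$.

Let $x\in\m{S}$. If $q_x\ge\tau$, then $r_x=\tilde q_x$. Otherwise $\tilde q_x=q_x$ and $\Delta(q_x,r_x)\le2\epsilon a/k$. In both cases $G_x(q_x,r_x)\ge G_x(q_x,\tilde q_x)-2\epsilon a/k$. Proposition~\ref{prop:centers} now gives
\[
W\ge B-2\epsilon\,\EE a\ge\frac B2\ge\frac{k\beta}{4N}\ge\frac\beta8\min\{1,\mu\}.
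\]
\end{proof}

\begin{lemma}[Large posterior probabilities]\label{lem:large}
Let $t\ge4$.
\begin{enumerate}
\item If $\mu e^t\ge t$, then $\EE[Z\Ind\{Z\ge t\}]\le2W$.
\item If $\mu e^t<t$, then $\Pr(Z\ge t)\le3W/(\mu e^t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $Z\le\ln K$, we may assume that $s\triangleq Ke^{-t}\ge1$. Then $\mu e^t=m/s$, and $Z\ge t$ means $q_X\ge1/s$. Recall that, for real $0<y\le z$, a set with at most $z$ elements has at most $(ez/y)^y$ subsets of size at most $y$.

1) Put $r_x=\lfloor sq_x\rfloor/s$ if $q_x\ge1/s$, and $r_x=p_x$ otherwise. The integers $\lfloor sq_x\rfloor$ sum to at most $s$, so the number of centers is at most
\[
\binom{N+\lfloor s\rfloor}{\lfloor s\rfloor}\le\left(\frac{3eK}{s}\right)^s\le e^{2ts}\le e^{2m}\le M.
\]
If $q_x\ge1/s$, then $q_x/2\le r_x\le q_x$ and $\ln(Kq_x)\ge4$. Therefore
\[
G_x(q_x,r_x)\ge q_x\bigl(\ln(Kq_x)-\ln(2e)\bigr)\ge\tfrac12q_x\ln(Kq_x).
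\]
Sum over these letters and apply Proposition~\ref{prop:centers}.

2) Put $u=\min\{t,m\}\ge4$, $k=m/u\ge1$ and $\rho=k/s$. We have $\rho\le1$: use $m/s<t$ if $u=t$, and $s\ge1$ if $u=m$. Partition the letters into blocks of size $\lfloor e^{t-u}\rfloor$, with the last block possibly smaller. There are at most $4se^u+1\le5se^u$ blocks, and each block $\m{B}$ has $P(\m{B})\le e^{-u}/s$. Call $\m{B}$ \emph{heavy} if $Q(\m{B})\ge1/s$. At most $s$ blocks are heavy.

Select each block with probability $\rho$, independently of the other blocks and of $(X,Y)$. The quantizer reports the set of selected heavy blocks, provided that at most $21ke^u$ blocks are selected and at most $5k$ of them are heavy. Otherwise it reports the empty set. For each fixed selection, the number of outputs is at most
\[
(21e^{u+1}/5)^{5k}\le e^{10uk}=e^{10m}\le M.
\]
Condition on $Y$ and on the selection of a given heavy block. The expected number of other selected blocks is at most $5ke^u$, and the expected number of other selected heavy blocks is at most $k$. By Markov's inequality, each of the two conditions fails with probability at most $1/4$. So, given $Y$, each heavy block is reported with probability at least $\rho/2$.

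Use $r_x=e^up_x$ on reported blocks and $r_x=p_x$ elsewhere. A reported block contributes a gain of at least
\[
uQ(\m{B})-e^uP(\m{B})\ge(u-1)Q(\m{B})\ge\tfrac34uQ(\m{B}).
\]
If $Z\ge t$, the block containing $X$ is heavy. Averaging over the selection gives $W\ge\frac38\rho u\Pr(Z\ge t)$, and $\rho u=\mu e^t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $t^*$ be the least $t\ge4$ with $\mu e^t\ge t$, and let $a\ge4$. On the event $\{Z\ge t^*\}$ we have $(Z-a)_+\le Z(1-a/\ln K)_+$, because $0\le Z\le\ln K$. On its complement we integrate the tail bound of Lemma~\ref{lem:large} over $a\le t<t^*$. The two parts of that lemma give
\begin{equation}\label{eq:tail}
\EE(Z-a)_+\le\frac{3W}{\mu e^a}+2W\left(1-\frac a{\ln K}\right)_+.
\end{equation}
If $\sum_xb_x<\beta/2$, then~\eqref{eq:split} and~\eqref{eq:tail} with $a=4$ give $\beta/2\le W/\mu+2W$. Together with Lemma~\ref{lem:small}, this shows that in all cases
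\[
W\ge\frac\beta8\min\{1,\mu\}.
\]
By~\eqref{eq:psi1}, the proposition follows if $\beta\le1$ or $\mu\ge1$.

Suppose now that $\beta>1$ and $\mu<1$, so that $\mu\le8W$. Define $a\ge4$ by $\mu e^a=8e^4W$. Since $H(X)\le\ln(2K)$, we have $\EE Z=\ln K-H(X\mid Y)\ge\beta-\ln2$. Thus~\eqref{eq:tail} yields
\begin{equation}\label{eq:betabound}
\beta\le a+1+2W\left(1-\frac a{\ln K}\right)_+.
\end{equation}
If $\beta\le a+2$, then $\Psi_K(\beta,\mu)\le\mu e^{a+2}=8e^6W$. Otherwise take $t=a+1$ in~\eqref{eq:psi}. Here $\ln K-a>2$, so $\ln K-t\ge(\ln K-a)/2$. Then~\eqref{eq:betabound} gives $\Psi_K(\beta,\mu)\le8e^5W+4W$.
\end{proof}

\subsection{Upper Bound on Quantized Mutual Information}\label{sec:upper}

For $\beta\le e^{-9}$, put $\Lambda=L-2\ln L\ge L/2$ and $c=2\beta/\Lambda$. Let $\Gamma$ have density $2c\gamma^{-3}$ on $[\sqrt\beta,1/L]$, with its remaining mass at zero. Integration gives
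\begin{equation}\label{eq:gamma}
\Pr(\Gamma>0)\le\frac2\Lambda\le\frac12,\qquad\EE\Gamma\le\frac{2c}{\sqrt\beta},\qquad\EE\Gamma^2=c\Lambda=2\beta.
\end{equation}
For $\alpha,\omega>0$ we also have
\begin{equation}\label{eq:onecell}
\EE(2\Gamma\alpha\omega-\alpha^2)_+\le\int_{\alpha/(2\omega)}^\infty(2\gamma\alpha\omega-\alpha^2)\,2c\gamma^{-3}\,d\gamma=4c\omega^2.
\end{equation}
We use $\Gamma$ as the amplitude of a paired perturbation of the uniform distribution~\cite{pan}. The use of subgaussian tails to limit what a quantizer can extract follows the approach to quantized Fisher information in~\cite{bho}.

\begin{proposition}\label{prop:uppersmall}
If $\beta\le e^{-9}$, then $\ID_M(K,\beta)\lesssim\beta\mu_M$.
\end{proposition}

\begin{proof}
Let $n=\lfloor K/2\rfloor$, and let $\sigma$ be uniform on $\{\pm1\}^n$ and independent of $\Gamma$. Put $Y=(\Gamma,\sigma)$ and
\[
\Pr(X=(i,b)\mid Y)=\frac{1+b\Gamma\sigma_i}{2n},\qquad1\le i\le n,\ b=\pm1.
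\]
Then $X$ is uniform on $2n$ letters, and $I(X;Y)\ge\EE\Gamma^2/2=\beta$ by~\eqref{eq:sym}.

Let $T=f(Y)$ have at most $M$ values, and put $w_j=\EE[\Gamma\sigma\mid T=j]$. Bounding divergence by $\chi^2$-divergence gives, for any $\lambda>0$,
\begin{align*}
nI(X;T)&\le\EE\|w_T\|^2=\EE\left[2\Gamma\langle\sigma,w_T\rangle-\|w_T\|^2\right]\\
&\le\lambda\EE\Gamma^2+\sum_j\EE\left(2\Gamma\langle\sigma,w_j\rangle-\|w_j\|^2-\lambda\Gamma^2\right)_+.
\end{align*}
Terms with $w_j=0$ vanish. For any other term put $\omega=\langle\sigma,w_j\rangle/\|w_j\|$. The positive part is zero unless $\omega>\sqrt\lambda$. By~\eqref{eq:onecell} and Hoeffding's inequality $\Pr(\omega>z)\le e^{-z^2/2}$, the term is at most
\[
4c\,\EE\left[\omega^2\Ind\{\omega>\sqrt\lambda\}\right]\le4c(\lambda+2)e^{-\lambda/2}.
\]
Take $y=M/L$ and $\lambda=2\ln(1+y)$. Using $c\le4\beta/L$ and $y/(1+y)\le\min\{1,\lambda/2\}$, we obtain
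\[
nI(X;T)\le2\beta\lambda+16\beta(\lambda+2)\frac y{1+y}\le34\beta\lambda.
\]
Finally, $n\ge K/3$ and $\lambda\le4K\mu_M$.
\end{proof}

\begin{proposition}\label{prop:upperlarge}
For $0\le t\le\beta\le\ln K$,
\[
\ID_M(K,\beta)\le\frac{2e^t\ln M}{K}+\frac{\beta-t}{\ln K-t}\,\ln K.
\]
\end{proposition}

\begin{proof}
Let $s=\lfloor Ke^{-t}\rfloor\ge Ke^{-t}/2$. Let $Y=(X_1,\dots,X_s)$ be a list of independent uniform letters, and let $X=X_J$ for an independent uniform index $J$. Then $X$ is uniform and $I(X;Y)\ge\ln(K/s)\ge t$. For an $M$-level quantizer $T=f(Y)$, independence gives
\[
I(X;T)\le I(X;T\mid J)=\frac1s\sum_{j=1}^sI(X_j;T)\le\frac{I(Y;T)}s\le\frac{\ln M}s.
\]
Now apply Proposition~\ref{prop:reveal} with $\theta=(\beta-t)/(\ln K-t)$, which makes $I(X;Y')\ge\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For the lower bound, suppose first that $M\ge Le^{40}$. Then $m=\lfloor\frac1{10}\ln(M/L)\rfloor\ge4$, and $K\mu_M\le\ln(2M/L)\le13m$. The bound follows from Proposition~\ref{prop:lower} and~\eqref{eq:psi3}.

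If $M<Le^{40}$, apply Proposition~\ref{prop:lower} with $m=4$ and $M'=\lceil Le^{40}\rceil$ levels. By~\eqref{eq:subselect} and~\eqref{eq:psi1}--\eqref{eq:psi3},
\[
I(X;[Y]_M)\gtrsim\frac{M-1}L\,\Psi_K(\beta,4/K)\ge\frac{M-1}L\cdot\frac{e^\beta-1}K\ge\mu_M(e^\beta-1)\ge\Psi_K(\beta,\mu_M).
\]

For the upper bound, let $t$ attain the minimum in~\eqref{eq:psi} with $\mu=\mu_M$. There are three cases.
\begin{itemize}
\item If $t\le\beta/2$, then $\Psi_K(\beta,\mu_M)\ge\beta/2$, and the bound $\ID_M(K,\beta)\le\beta$ suffices.
\item If $t>\beta/2$ and $\beta\le e^{-9}$, then $\Psi_K(\beta,\mu_M)\ge\mu_M\beta/2$, and Proposition~\ref{prop:uppersmall} applies.
\item If $t>\beta/2$ and $\beta>e^{-9}$, then $e^t\lesssim e^t-1$. Also $L\le9$, so $\ln M\le9K\mu_M$ by Bernoulli's inequality. Proposition~\ref{prop:upperlarge} gives the result.
\end{itemize}
The simplified form for $\beta\le1$ follows from~\eqref{eq:psi1}.

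\section{Bounds for the Information Lost}\label{sec:loss}

\subsection{Lower Bound on Quantized Mutual Information}

\begin{proposition}\label{prop:fine}
Let $|\m{X}|=K$, $I(X;Y)=\beta$ and $0<\epsilon\le1$. If $M\ge L(510/\sqrt\epsilon)^d$, then $I(X;[Y]_M)\ge(1-12\epsilon)\beta$.
\end{proposition}

\begin{proof}
Put $h=\|\sqrt Q-\sqrt P\|^2\le\min\{2,D(Q\|P)\}$. Let $a$ be the smallest of $\beta,2\beta,4\beta,\dots$ that is at least $h$. Then $\EE a\le3\beta$, and $a$ takes at most $3+L/\ln2\le5L$ values. For each value use the centers of Lemma~\ref{lem:ball}. There are at most $5L(102/\sqrt\epsilon)^d\le M$ centers in total, and $\EE D(Q\|R)\le4\epsilon\,\EE a\le12\epsilon\beta$. Apply Proposition~\ref{prop:centers}.
\end{proof}

\subsection{Upper Bound on Quantized Mutual Information}

We use a volume argument, as in~\cite{tal}, but on about $L$ scales at once. A single center can be useful on only a bounded number of these scales.

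\begin{proposition}\label{prop:volume}
If $\beta\le1/2$, then $\beta-\ID_M(K,\beta)\gtrsim\beta\min\{1,(L/M)^{2/d}\}$.
\end{proposition}

\begin{proof}
Let $\xi_1,\dots,\xi_d$ be independent and uniform on $[-\frac12,\frac12]$, and let $\xi_0=\xi_K=0$. Define $U\in\RR^K$ by $U_x=\xi_x-\xi_{x-1}$. Then $\EE U=0$, $\sum_xU_x=0$, $|U_x|\le1$ and $\|U\|^2\le d$. The map $(\xi_1,\dots,\xi_d)\mapsto(U_1,\dots,U_d)$ preserves volume, and the unit ball of $\RR^d$ has volume at most $(2\pi e/d)^{d/2}$. Hence
\begin{equation}\label{eq:smallball}
\Pr\left(\|U-v\|\le\rho\sqrt d\right)\le(4.2\rho)^d\qquad\text{for all }v\in\RR^K,\ \rho>0.
\end{equation}

Let $n=1+\lfloor\log_4(1/\beta)\rfloor\ge L/2$. Choosing the scale independently of $U$, let $Y=2^{-j}U$ with probability $4^j\beta/n$ for $0\le j<n$, and let $Y=0$ otherwise. These $n$ probabilities sum to at most one. Put $q_x=(1+Y_x)/K$. Then $X$ is uniform and $I(X;Y)\le\EE\|Y\|^2/K\le\beta$.

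Let $T=f(Y)$ have at most $M$ values, and put $v_i=\EE[Y\mid T=i]$. All posterior probabilities are at most $2/K$, so~\eqref{eq:sqrt} gives
\begin{equation}\label{eq:quadloss}
I(X;Y)-I(X;T)\ge\frac{\EE\|Y-v_T\|^2}{8K}\ge\frac\beta{8Kn}\sum_{j=0}^{n-1}\EE\min_i\|U-2^jv_i\|^2.
\end{equation}
Set $\rho=\frac1{84}\min\{1,(n/M)^{1/d}\}$. By~\eqref{eq:smallball}, the event $\|U\|>\sqrt d/10$ has probability at least $1/2$. On this event, $\|U-2^jv_i\|\le\rho\sqrt d$ forces $2^j\|v_i\|/\sqrt d\in[\frac1{20},\frac{21}{20}]$. For each $i$ this holds for at most five values of $j$. Using~\eqref{eq:smallball} again,
\[
\sum_{j=0}^{n-1}\Pr\left(\min_i\|U-2^jv_i\|>\rho\sqrt d\right)\ge\frac n2-5M(4.2\rho)^d\ge\frac n4.
\]
Thus~\eqref{eq:quadloss} is at least $\beta\rho^2d/(32K)\ge\beta\rho^2/64$.

Finally, use Proposition~\ref{prop:reveal} to raise the mutual information to exactly $\beta$. This takes $\theta\le\beta/\ln K<3/4$, so the loss remains at least $\beta\rho^2/256$. Since $n\ge L/2$, the claim follows.
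\end{proof}

\subsection{Proof of Theorem~\ref{thm:loss}}

Proposition~\ref{prop:fine} with $\epsilon=(1-\eta)/12$ gives~\eqref{eq:levels}, because $510\sqrt{12}<1800$. Next take $\epsilon=510^2(L/M)^{2/d}$. The loss is at most $12\epsilon\beta$, by Proposition~\ref{prop:fine} if $\epsilon\le1$ and trivially otherwise. It is also at most $\beta$. This proves one direction of~\eqref{eq:loss}, and Proposition~\ref{prop:volume} proves the other.

\section{Exact Asymptotics for Small $\beta$}\label{sec:exact}

In this section $K$ is fixed, and $\beta$ is small enough that $L=\ln(1/\beta)$.

\subsection{Properties of $F_d$}

\begin{proposition}\label{prop:F}
For $\lambda\ge1$ we have $F_d(t)\le F_d(\lambda t)\le\lambda F_d(t)$, so $F_d$ is continuous. Moreover, $0<F_d(t)\le\min\{1,2t/d\}$, $F_d(t)\sim2t/d$ as $t\to0$, and $F_1(t)=2t\tanh\frac1{2t}$.
\end{proposition}

\begin{proof}
Monotonicity and $F_d\le1$ are clear. If $(\ell,\m{C})$ is admissible in~\eqref{eq:F} for $\lambda t$, then $(\lambda\ell,\m{C})$ is admissible for $t$. Since $g\ge0$, this gives $F_d(\lambda t)\le\lambda F_d(t)$.

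For a single point $w\ne0$, the substitution $y=\|w\|e^{-u/2}$ gives
\begin{equation}\label{eq:single}
\int_\RR\EE\,g(e^{u/2}\Theta,\{w\})\,du=2\,\EE\int_0^\infty(2\Theta_1-y)_+\,dy=4\,\EE(\Theta_1)_+^2=\frac2d.
\end{equation}
Summing over $w\in\m{C}$ shows that $F_d(t)\le2t/d$. Taking $\ell=1/t$ and one point with $\|w\|^2=e^{\ell/2}$ shows that $F_d(t)>0$ and that $F_d(t)/t\to2/d$.

For $d=1$, the integral in~\eqref{eq:F} is the integral of $g(v,\m{C})$ against $dv/|v|$ over $\{1\le v^2\le e^\ell\}$, a set of measure $\ell$. The positive superlevel sets of $g(\cdot,\{w\})$ have the form $\{v:|w/v-1|\le\theta\}$ with $\theta<1$. Such a set has measure $s=\ln\frac{1+\theta}{1-\theta}$, and the integral over it is
\[
\int_{1-\theta}^{1+\theta}(2-y)\,dy=2\theta=2\tanh(s/2).
\]
No set of measure $s$ gives a larger integral. Assign each $v$ to its nearest point of $\m{C}$. By concavity of $\tanh$, a set of $n\le t\ell$ points yields at most $2n\tanh\frac\ell{2n}\le2t\ell\tanh\frac1{2t}$. Equality holds for $\ell=2/t$ and $\m{C}=\{\pm w\}$, where $w$ is chosen so that $[1,e^{\ell/2}]$ is a superlevel set.
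\end{proof}

\subsection{Lower Bound on Quantized Mutual Information}

The prior may depend on $\beta$ and may have very small entries, so a quadratic approximation of the divergence needs justification. We show that it fails on only boundedly many scales. By discarding letters of zero probability and splitting others, we may assume that there are exactly $K$ letters, all with $p_x>0$. Identify $\RR^d$ with the subspace $\m{H}\subset\RR^K$ orthogonal to $\sqrt P$.

Write $D_Q=D(Q\|P)$. For $A>1$, call a letter \emph{large} if $p_x\ge AD_Q$ and \emph{small} if $p_x\le D_Q/A$. Call $Q$ \emph{regular} if $0<D_Q\le1/A$ and every letter is large or small. All other $Q\ne P$ are \emph{irregular}.

\begin{lemma}\label{lem:regular}
For $0<\epsilon<1/2$ and $w\in\m{H}\setminus\{0\}$, define the center $R(w)$ by
\[
r_x(w)=\begin{cases}p_x+\sqrt{2p_x}\,w_x&\text{if }p_x>2\|w\|^2,\\ \epsilon\|w\|^2/(8K)&\text{otherwise.}\end{cases}
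\]
If $A$ is large enough in terms of $K$ and $\epsilon$ alone, then each regular $Q$ has an associated $v\in\m{H}$ with $\|v\|^2=D_Q$ and the following property. Whenever $g(v,\{w\})\ge\epsilon$, the gain of $R(w)$ at $Q$ is at least $(g(v,\{w\})-\epsilon)D_Q$.
\end{lemma}

\begin{proof}
In this proof $o(\cdot)$ refers to $A\to\infty$, uniformly in $P$, $Q$ and $w$. Put $z_x=\mathrm{sign}(q_x-p_x)\sqrt{\Delta(q_x,p_x)}$, so that $\|z\|^2=D_Q$.

For a large letter, $\Delta(q_x/p_x,1)\le1/A$. Hence $q_x/p_x=1+o(1)$, and Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\frac{q_x-p_x}{\sqrt{2p_x}}=z_x+o(\sqrt{D_Q}).
\end{equation}
For a small letter, $y=q_x/D_Q$ satisfies $y(\ln(Ay)-1)\le1$, so $q_x=o(D_Q)$. It follows that
\[
\sum_{x\text{ large}}(q_x-p_x)=\sum_{x\text{ small}}(p_x-q_x)=o(D_Q).
\]
Small letters also have $p_x\le A^{-2}$. Together with~\eqref{eq:taylor}, these estimates give $\langle z,\sqrt P\rangle=o(\sqrt{D_Q})$. Let $v$ be the projection of $z$ on $\m{H}$, rescaled to have norm $\sqrt{D_Q}$. Then $\|v-z\|=o(\sqrt{D_Q})$.

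Suppose that $g(v,\{w\})\ge\epsilon$, that is, $2\langle v,w\rangle-\|w\|^2\ge\epsilon D_Q$. Then
\begin{equation}\label{eq:range}
\epsilon^2D_Q/4\le\|w\|^2\le4D_Q.
\end{equation}
For large $A$, the first case in the definition of $R(w)$ therefore applies exactly to the large letters. For these letters $r_x/p_x=1+o(1)$, and
\[
\Delta(q_x,r_x)=(1+o(1))\frac{(q_x-r_x)^2}{2p_x}=(z_x-w_x)^2+o(D_Q).
\]
For small letters, $q_x\le r_x$ once $A$ is large, so $\Delta(q_x,r_x)\le r_x\le\epsilon D_Q/(2K)$ by~\eqref{eq:sqrt}. Summing over all letters, we get for large $A$
\[
D(Q\|R(w))\le\|z-w\|^2+\tfrac\epsilon2D_Q+o(D_Q)\le\|v-w\|^2+\epsilon D_Q.
\]
\end{proof}

\begin{proposition}\label{prop:exactlower}
As $\beta\to0$, $\ID_M(K,\beta)\ge(1-o(1))\beta F_d((M-1)/L)$ uniformly in $M\ge2$.
\end{proposition}

\begin{proof}
Fix $0<\epsilon<1/2$, and fix $A>16/\epsilon^3$ for which Lemma~\ref{lem:regular} holds. Let $\beta_{\mathrm{irr}}=\EE[D_Q\Ind\{Q\text{ irregular}\}]$.

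\emph{Irregular posteriors.} For irregular $Q$, the number $\min\{D_Q,2\}$ lies in $(1/A,2]$ or in one of the $K$ intervals $(p_x/A,Ap_x)$. Round it up to a power of two, $a$. The number of possible values of $a$ is bounded in terms of $K$ and $A$. For each of them apply Lemma~\ref{lem:ball} with $\epsilon/8$ in place of $\epsilon$, and add the center $P$. This gives at most $N_0=N_0(K,\epsilon)$ centers, where we may take $N_0>2$. Their best gain is nonnegative everywhere and at least $(1-\epsilon)D_Q$ at every irregular $Q$. In particular, \eqref{eq:subselect} gives
\begin{equation}\label{eq:irr}
I(X;[Y]_2)\ge(1-\epsilon)\beta_{\mathrm{irr}}/N_0.
\end{equation}

\emph{Regular posteriors.} Given $\ell>0$ and a finite set $\m{C}\subset\m{H}\setminus\{0\}$, put
\[
\kappa=\frac1\ell\int_0^\ell\EE\left(g(e^{u/2}\Theta,\m{C})-\epsilon\right)_+du\le1-\epsilon.
\]
Let $O$ be a uniformly random orthogonal map of $\m{H}$, and let $S$ be independent of $O$ and uniform on $[0,\ell]$. Form the random set
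\[
\m{C}'=\bigcup_{k\in\mathbb{Z}}e^{(k\ell+S)/2}O\m{C}.
\]
For each fixed $v\ne0$, the direction of $O^{-1}v$ and the residue of $\ln\|v\|^2-S$ modulo $\ell$ are independent and uniform. Hence $\EE(g(v,\m{C}')-\epsilon)_+\ge\kappa$.

Use the centers $R(w)$ for those $w\in\m{C}'$ with $\epsilon^3\beta/4\le\|w\|^2<\epsilon^3/4$. There are at most $|\m{C}|\lceil L/\ell\rceil$ of them. By~\eqref{eq:range}, this range includes every $w$ to which Lemma~\ref{lem:regular} applies for a regular $Q$ with $D_Q\ge\epsilon\beta$. At each such $Q$, the best gain averaged over $(O,S)$ is therefore at least $\kappa D_Q$. Posteriors with $D_Q<\epsilon\beta$ contribute at most $\epsilon\beta$ to $I(X;Y)$. Adding either the center $P$ alone or all the centers constructed for irregular posteriors, we obtain from Proposition~\ref{prop:centers}
\begin{align}
M\ge1+|\m{C}|\lceil L/\ell\rceil\quad&\Longrightarrow\quad I(X;[Y]_M)\ge\kappa\bigl((1-\epsilon)\beta-\beta_{\mathrm{irr}}\bigr),\label{eq:few}\\
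M\ge N_0+|\m{C}|\lceil L/\ell\rceil\quad&\Longrightarrow\quad I(X;[Y]_M)\ge\kappa(1-\epsilon)\beta.\label{eq:many}
\end{align}

\emph{Choice of $\ell$ and $\m{C}$.} Put $t=(M-1)/L$. To prove a bound uniform in $M$, it suffices to consider sequences with $\beta\to0$ and $t\to t_0\in[0,\infty]$.

If $t_0=\infty$, then $\ID_M(K,\beta)/\beta\to1$ by Theorem~\ref{thm:loss}, while $F_d\le1$.

If $0<t_0<\infty$, Proposition~\ref{prop:F} gives $F_d((1-\epsilon)t_0)\ge F_d(t_0)-\epsilon$. We can thus fix $(\ell,\m{C})$ with $|\m{C}|\le(1-\epsilon)t_0\ell$ and $\kappa\ge F_d(t_0)-3\epsilon$. The hypothesis of~\eqref{eq:many} eventually holds. The claim follows by letting $\epsilon\to0$ and using the continuity of $F_d$.

If $t_0=0$, take $\ell=1/t$ and $\m{C}=\{w\}$ with $\|w\|^2=e^{\ell/2}$. The hypothesis of~\eqref{eq:few} holds because $L/\ell=M-1$. Use~\eqref{eq:few} if $\beta_{\mathrm{irr}}\le\epsilon\beta$, and~\eqref{eq:irr} otherwise. This gives
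\[
\ID_M(K,\beta)\ge\beta\min\{(1-2\epsilon)\kappa,\ \epsilon(1-\epsilon)/N_0\}.
\]
Since $\kappa\le2t/d\to0$, the first term is eventually the smaller. By~\eqref{eq:single} and monotone convergence, $\kappa/t$ tends to $2/d$ when first $t\to0$ and then $\epsilon\to0$. As $F_d(t)\le2t/d$, the claim follows.
\end{proof}

\subsection{Upper Bound on Quantized Mutual Information}\label{sec:exactupper}

\begin{proposition}\label{prop:exactupper}
As $\beta\to0$, $\ID_M(K,\beta)\le(1+o(1))\beta F_d((M-1)/L)$ uniformly in $M\ge2$.
\end{proposition}

\begin{proof}
Let $\Gamma$, $\Lambda$ and $c$ be as in Section~\ref{sec:upper}. Let $\Theta$ be independent of $\Gamma$ and uniform on the unit sphere of $\{v\in\RR^K:\sum_xv_x=0\}$. Put $Y=\Gamma\Theta$ and $q_x=(1+\sqrt KY_x)/K$. This is a probability vector once $L\ge\sqrt K$. The prior is uniform, and $I(X;Y)\ge\EE\Gamma^2/2=\beta$ by symmetry and~\eqref{eq:sym}.

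Let $T=f(Y)$ have at most $M$ values, labeled so that $f(0)=0$, and put $w_j=\EE[Y\mid T=j]$. Since $\|w_j\|\le1/L$, Taylor's theorem gives, uniformly in $f$,
\[
I(X;T)\le\frac{1+o(1)}2\sum_j\Pr(T=j)\|w_j\|^2.
\]
Let $\m{C}=\{w_j:j\ne0\}$, which has at most $M-1$ points. Then
\begin{align*}
\sum_{j\ne0}\Pr(T=j)\|w_j\|^2&=\EE\left[\left(\|Y\|^2-\|Y-w_T\|^2\right)\Ind\{T\ne0\}\right]\\
&\le\EE\left[\Gamma^2g(\Gamma\Theta,\m{C})\Ind\{\Gamma>0\}\right]
=c\int_{\ln\beta}^{\ln\beta+\Lambda}\EE\,g(e^{u/2}\Theta,\m{C})\,du\\
&\le2\beta F_d\left(\frac{M-1}\Lambda\right)\le2\beta\,\frac L\Lambda\,F_d\left(\frac{M-1}L\right).
\end{align*}
The last line uses the scale invariance of $g$ and Proposition~\ref{prop:F}. Note that $L/\Lambda\to1$.

The remaining cell contains the atom at zero, so~\eqref{eq:gamma} gives
\[
\Pr(T=0)\|w_0\|^2\le\frac{(\EE\Gamma)^2}{\Pr(\Gamma=0)}\le\frac{32\beta}{\Lambda^2}.
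\]
This is negligible uniformly in $M$, because $F_d((M-1)/L)\ge F_d(1/L)\sim2/(dL)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

Propositions~\ref{prop:exactlower} and~\ref{prop:exactupper} give the asymptotic formula. The statements about $F_1$ and about small $t$ are contained in Proposition~\ref{prop:F}.

\end{document}
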